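\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pblm}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{ex}{\textbf{Example}}
\newtheorem{rmk}[thm]{\textbf{Remark}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bs}{\backslash}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Hb}{\mathbb H}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title[Restriction and singular spectrum on hyperbolic manifolds]{Singular spectrum and the critical exponent for Tomas-Stein restriction on hyperbolic manifolds}
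\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $n/2$ is the critical value of $\delta_\Gamma$ for the Tomas-Stein restriction estimate on hyperbolic manifolds $\Gamma\bs\Hb^{n+1}$ of positive injectivity radius. Below $n/2$ the estimate holds for every discrete group, with a uniform constant. For every $\delta_0>n/2$ we construct a manifold with $\delta_\Gamma\le\delta_0$, and with injectivity radius tending to infinity, whose Laplacian has no absolutely continuous spectrum at all. Its spectrum above $n^2/4$ is the whole half-line and is purely singular continuous.
\end{abstract}

\section{Introduction}
The theorem of Tomas and Stein \cite{T, St} on restricting the Fourier transform to spheres in $\R^d$ is equivalent to a bound on the spectral measure of the Laplacian:
\begin{equation}\label{eq:TS}
\left\|dE_{\sqrt\Delta}(\lambda)\right\|_{L^p\to L^{p'}}\le C\lambda^{d\left(\frac1p-\frac1{p'}\right)-1}\quad\text{for }1\le p\le p_c=\frac{2(d+1)}{d+3}.
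\end{equation}
In this form it makes sense on any complete manifold. Part of what it asserts is that the spectrum is absolutely continuous.

Guillarmou-Hassell-Sikora \cite{GHS} and Chen-Hassell \cite{CH} proved \eqref{eq:TS} on non-trapping manifolds with conic and with hyperbolic ends. Han \cite{H} treated the convex cocompact manifolds $\Gamma\bs\Hb^{n+1}$ with critical exponent $\delta_\Gamma<n/2$, which do have trapped geodesics. He asked at which value between $n/2$ and $n$ the estimate breaks down. On convex cocompact surfaces it does not break down at high energy: after work of Anker-Germain-L\'eger \cite{AGL}, Huang-Sogge-Tao-Zhang \cite{HSTZ} proved it for all $\delta_\Gamma<1$. They also proved the corresponding bound for spectral windows of width $1/\log\lambda$ on every hyperbolic manifold of positive injectivity radius. A cusp destroys even that bound \cite{AGL, HSTZ}.

These results might suggest that $n/2$ is only an artifact of summing over the group, and that any $\delta_\Gamma<n$ is enough when there are no thin parts. We therefore pose Han's question for all discrete groups.

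\begin{pblm}[The critical exponent for restriction]\label{pblm}
For which $\delta_0$ does the restriction estimate hold at high energy on every hyperbolic manifold $\Gamma\bs\Hb^{n+1}$ with positive injectivity radius and $\delta_\Gamma\le\delta_0$?
\end{pblm}

We prove that the threshold is $n/2$. Immediately above it, the absolutely continuous spectrum can disappear entirely.

\subsection*{Geometric setting}
Let $n\ge1$ and $\Hb=\Hb^{n+1}$. Let $\M=\Gamma\bs\Hb$, where $\Gamma$ is a discrete torsion-free group of isometries, not necessarily finitely generated. The critical exponent $\delta_\Gamma$ is the abscissa of convergence of $\sum_{\gamma\in\Gamma}e^{-sd_\Hb(z,\gamma z)}$. For non-elementary $\Gamma$ it is the dimension of the conical limit set \cite{BJ}, which is the whole limit set in the convex cocompact case. By the theorem of Elstrodt, Patterson and Sullivan \cite{Su2},
\begin{equation}\label{eq:bottom}
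\inf\sigma(\Delta_\M)=\begin{cases}n^2/4&\text{if }\delta_\Gamma\le n/2,\\ \delta_\Gamma(n-\delta_\Gamma)&\text{if }\delta_\Gamma\ge n/2.\end{cases}
\end{equation}
We write $P_\M=(\Delta_\M-n^2/4)_+^{1/2}$ and $p_c=2(n+2)/(n+4)$. A bound on $dE_{P_\M}(\lambda)$ over an interval includes the statement that the spectral measures are absolutely continuous there.

\begin{ex}
Take disjoint closed balls $B_j\subset\R^n\subset\partial\Hb$. Call the hemispheres over them \emph{mirrors}, and suppose that these are locally finite in $\Hb$. Let $\Dc\subset\Hb$ be the region outside all mirrors. The reflections $\sigma_j$ in the mirrors generate a discrete group $W$, the free product of the groups $\{1,\sigma_j\}$. The words of even length form a free group $\Gamma$, and $\Gamma\bs\Hb$ is the double of $\Dc$. Its Laplacian is the direct sum of the Neumann Laplacian $\Delta_+$ and the Dirichlet Laplacian $\Delta_-$ of $\Dc$. With finitely many balls, $\Gamma$ is a convex cocompact Schottky group; see Phillips-Sarnak \cite{PS}.
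\end{ex}

Our main result is that such a double, with infinitely many balls, can have singular spectrum.

\begin{thm}[Singular spectrum]\label{thm:sing}
Let $n\ge1$, $\delta_0>n/2$ and $R>0$. There is a discrete free group $\Gamma$ of orientation preserving isometries such that $\M=\Gamma\bs\Hb^{n+1}$ has the following properties.
\begin{enumerate}[(i).]
\item $\delta_\Gamma\le\delta_0$.
\item The injectivity radius is at least $R$ everywhere and tends to infinity at infinity.
\item $\Delta_\M$ has no absolutely continuous spectrum. Its spectrum contains $[n^2/4,\infty)$ and is purely singular continuous in $(n^2/4,\infty)$.
\end{enumerate}
\end{thm}

Thus $\M$ is locally isometric to $\Hb$ on arbitrarily large scales, and by \eqref{eq:bottom} its spectrum is as close as we wish to that of $\Hb$ as a set. Yet the two spectral types are mutually singular.

Let $\mathcal M(\delta_0,r_0)$ be the class of manifolds $\Gamma\bs\Hb^{n+1}$ with $\delta_\Gamma\le\delta_0$ and injectivity radius at least $r_0>0$.

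\begin{thm}[The critical exponent is $n/2$]\label{thm:crit}\
\begin{enumerate}[(a).]
\item Let $\delta_0<n/2$ and $1\le p<2$. There is $C=C(n,\delta_0,r_0,p)$ such that for all $\M\in\mathcal M(\delta_0,r_0)$ and $\lambda\ge1$,
$$\left\|dE_{P_\M}(\lambda)\right\|_{L^p(\M)\to L^{p'}(\M)}\le\begin{cases}C\lambda^{(n+1)\left(\frac1p-\frac1{p'}\right)-1}&\text{for }1\le p\le p_c,\\ C\lambda^{n\left(\frac1p-\frac12\right)}&\text{for }p_c\le p<2.\end{cases}$$
\item Let $\delta_0>n/2$. There is $\M\in\mathcal M(\delta_0,r_0)$ on which $dE_{P_\M}(\lambda):L^p\to L^{p'}$ is bounded on no open interval $I\subset(0,\infty)$, for any $1\le p\le2$. Moreover, for every such $I$ and $p$, the quantity $\sup_{\lambda\in I}\|dE_{P_\M}(\lambda)\|_{L^p\to L^{p'}}$ is unbounded as $\M$ ranges over the convex cocompact members of $\mathcal M(\delta_0,r_0)$.
\end{enumerate}
\end{thm}

For a fixed convex cocompact manifold, (a) is the theorem of \cite{H}; see also \cite{AGL}. The new points in (a) are the uniformity and the absence of any finiteness assumption.

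\begin{rmk}[Earlier constructions of singular spectrum]
Pearson \cite{Pea} obtained singular continuous spectrum on the line from sparse barriers. Simon \cite{Si1} showed that such spectrum is often generic, and he constructed Laplace-Beltrami operators that have it \cite{Si2}. Later examples include radial trees \cite{Br, BF} and asymptotically hyperbolic metrics \cite{JL}. These examples rest on a reduction to one dimension, or on approximation by operators with point spectrum. We take from them the use of sparse barriers and the limiting argument of Section \ref{sec:limit}. Neither mechanism is available here. There is no radial symmetry, and \eqref{eq:bottom} forbids nearly closed cavities. We know of no earlier example in constant curvature with bounded geometry and $\delta_\Gamma<n$.
\end{rmk}

\begin{rmk}[Idea of the proof]
A thin layer of tiny mirrors reflects an outgoing wave weakly. The reflection returns to the source only if its phases agree across the layer, and earlier scattering has scrambled them. We first insert many very dilute layers, which together reflect almost nothing but send different energies to different parts of the boundary. Each boundary point then sees so narrow a band of energies that the phase is nearly constant on it. One more layer, placed only where the phase is favorable, returns a fixed proportion of the amplitude, however complicated the manifold already is. This resembles the time reversal mirrors of acoustics \cite{Fi}. We measure progress by the Hellinger integral, as in Kakutani's theorem \cite{K}.
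\end{rmk}

\begin{rmk}[What is not proved]
The groups in Theorem \ref{thm:sing} are necessarily infinitely generated in this construction, and (i) bounds the critical exponent, not the dimension of the full limit set. We do not treat the endpoint $\delta_0=n/2$ of Problem \ref{pblm}. Nor do we treat the high energy estimate on one fixed convex cocompact manifold with $n\ge2$ and $\delta_\Gamma\ge n/2$.
\end{rmk}

\section{Proof of Theorem \ref{thm:sing}}
We may assume $n/2<\delta_0<(n+1)/2$. We use the model $\Hb=\{(x,y):x>0,\ y\in\R^n\}$ and the notation of the Example. For $\gamma\in W$, $|\gamma|$ is the word length and $|\gamma'(y)|$ is the conformal factor on $\R^n$. Unmarked norms are $L^2$ norms.

A \emph{configuration} $\Bc$ is a finite family of at least two disjoint closed balls. Put $\Omega=\R^n\setminus\bigcup B_j$. We call $\Bc$ \emph{admissible} if its mirrors have mutual distances at least $2R$ and
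$$\sum_{\gamma\in W}|\gamma'(y)|^{\delta_0}<\infty\quad\text{for }y\in\Omega.$$
For $\gamma\ne1$ we have $|\gamma'(y)|=r_\gamma^2|y-\gamma^{-1}\infty|^{-2}$ for some $r_\gamma>0$, and $\gamma^{-1}\infty$ lies in the ball of the last letter of $\gamma$. So the condition says that $\sum r_\gamma^{2\delta_0}<\infty$, and it implies $\delta_\Gamma\le\delta_0$. Two balls far apart form an admissible configuration.

Fix a sign $\ve=\pm1$ and a real function $g\in C_0^\infty$ supported in the interior of $\Dc$. Let $\mu$ be the spectral measure of $g$ for $\Delta_\ve$. For $\re s>\delta_0$ and $y,y'\in\Omega$, define
\begin{gather*}
g_s(y)=\int_\Hb\left(\frac{x}{x^2+|y-y''|^2}\right)^sg(x,y'')\,d\mathrm{vol}(x,y''),\\
F(s,y)=\sum_{\gamma\in W}\ve^{|\gamma|}|\gamma'(y)|^sg_s(\gamma y),\qquad K(s;y,y')=\sum_{\gamma\in W}\ve^{|\gamma|}|\gamma'(y)|^s|\gamma y-y'|^{-2s}.
\end{gather*}
We extend $F$ by zero outside $\Omega$. These are the Eisenstein transform of $g$ and the scattering kernel. We use the following standard facts about convex cocompact manifolds, applied to the even and odd functions on the double. See \cite{LP, Per, PP, BO}, and \cite[Chapter 7]{B} for $n=1$.

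\begin{prop}[Scattering theory]\label{prop:scat}
The function $F(s)$ and the operator $K(s)$ continue meromorphically in $s$. Let $s=n/2+i\lambda$ with $\lambda>0$, and put
$$T(\lambda)=\|F(s,\cdot)\|^2_{L^2(\Omega)},\qquad\mathbf c(s)=\pi^{n/2}\,\frac{\boldsymbol\Gamma(n/2-s)}{\boldsymbol\Gamma(n-s)},$$
where $\boldsymbol\Gamma$ is Euler's function.
\begin{enumerate}[(i).]
\item On $[0,n^2/4]$, $\mu$ consists of finitely many atoms. On $(n^2/4,\infty)$, in the variable $\lambda$ defined by the energy $n^2/4+\lambda^2$, it equals $\kappa(\lambda)T(\lambda)\,d\lambda$. Here $\kappa$ is positive and continuous, and depends only on $n$.
\item $K(s)/\mathbf c(s)$ is unitary on $L^2(\Omega)$, its kernel is symmetric, and $K(s)\overline{F(s)}=\mathbf c(s)F(s)$.
\end{enumerate}
\end{prop}

The term $\gamma=1$ of $K$ is the restriction to $\Omega$ of convolution with the analytically continued distribution $|y|^{-2s}$. This convolution, $K_0$, is a Fourier multiplier of modulus $|\mathbf c(s)|$ when $\re s=n/2$. Hence the remainder $K_1$ satisfies
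\begin{equation}\label{eq:K1}
\|K_1\|_{L^2(\Omega)\to L^2(\Omega)}\le2|\mathbf c(s)|,
\end{equation}
\emph{for every configuration}.

Theorem \ref{thm:sing} comes from iterating the next proposition. Objects attached to an enlarged configuration $\Bc^\sharp\supset\Bc$ carry the mark $\sharp$. New mirrors are always taken small enough to miss the support of $g$.

\begin{prop}[Decrease of the Hellinger integral]\label{prop:key}
Let $I\subset(0,\infty)$ be a compact interval. There are $c,\eta_1>0$, depending only on $n,I,\delta_0,R$, with the following property. Given an admissible $\Bc$, $\ve$, $g$, $r>0$ and $0<\eta_*\le\eta_1$, there is an admissible $\Bc^\sharp\supset\Bc$ such that
$$\int_I\sqrt{T^\sharp}\,d\lambda\le\left(1-c\eta_*^{2n}\right)\int_I\sqrt T\,d\lambda.$$
The new balls have radii at most $r$, and each new mirror has distance at least $\log(1/\eta_*)$ from every other mirror.
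\end{prop}

Until the end of Section \ref{sec:key}, $I$ is fixed and the constants $c,C$ depend only on $n$ and $I$, unless we say otherwise. We begin with two preliminary lemmas.

\begin{lemma}\label{lemma:weak}
Let $\Bc^{(k)}\supset\Bc$ be finite or infinite families as in the Example, and suppose that the largest radius of a ball of $\Bc^{(k)}\setminus\Bc$ tends to $0$. Then the spectral measures of $g$ converge weakly to $\mu$.
\end{lemma}
\begin{proof}
Mirrors of radius at most $r$ have distance at least $\log(1/r)-C_g$ from the support of $g$. By finite propagation speed, they do not change $\langle\cos(t\sqrt{\Delta_\ve})g,g\rangle$ for $|t|\le\log(1/r)-C_g$. Apply L\'evy's continuity theorem.
\end{proof}

Let $X=C^1(\bigcup B_j)$. For $v\in X$, $y\in\Omega$ and $\re s>\delta_0$, put
$$\Pi_sv(y)=\sum_{\gamma\ne1}\ve^{|\gamma|}|\gamma'(y)|^sv(\gamma y).$$
Then $F=g_s+\Pi_sg_s$ and $K_1(s;\cdot,y')=\Pi_s(|\cdot-y'|^{-2s})$. As in \cite{GLZ}, we continue $\Pi_s$ by means of the transfer operator
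$$\Lc_sv(y)=\ve\sum_{j:\,y\notin B_j}|\sigma_j'(y)|^sv(\sigma_jy).$$
We have $\Pi_s=\Lc_s(1-\Lc_s)^{-1}$, where the inverse is taken on $X$ and the outer factor is evaluated on $\Omega$.

\begin{lemma}\label{lemma:transfer}
If $\Bc$ is admissible, then $(1-\Lc_s)^{-1}$ is meromorphic on $X$ for $\re s>\delta_0-1$.
\end{lemma}
\begin{proof}
For $y\in B_j$, $\Lc_s^kv(y)$ is the sum of $\ve^k|\gamma'(y)|^sv(\gamma y)$ over words of length $k$ not ending in $\sigma_j$. Replacing $v(\gamma y)$ by its value at the center of $B_j$ gives an operator of finite rank. The difference has norm $O(\sum_{|\gamma|=k}r_\gamma^{2\re s+2})$, which tends to $0$ locally uniformly in $s$ as $k\to\infty$. For a fixed $s>\delta_0$ and large $k$, we also have $\|\Lc_s^k\|<1$. The analytic Fredholm theorem therefore applies to $1-\Lc_s^k$, and the lemma follows.
\end{proof}

From now on $s=n/2+i\lambda$. We call $\lambda\in I$ \emph{exceptional} for $\Bc$ if $s$ is a pole of $(1-\Lc_s)^{-1}$. There are finitely many such $\lambda$. On compact sets of non-exceptional $\lambda$,
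\begin{equation}\label{eq:Pi}
|\Pi_sv(y)|+|\nabla\Pi_sv(y)|\le C_\Bc(1+|y|)^{-n}\|v\|_X\quad\text{for }y\in\Omega,
\end{equation}
where $C_\Bc$ depends on $\Bc$ and on the compact set. On such sets $F$ is smooth in $\lambda$ with values in $L^2$.

\subsection{Adding one layer}
Let $Q\subset\Omega$ be a finite union of closed cubes, and let $0<\eta\le1/10$ and $\ell>0$. Put
$$U=[-\tfrac12,\tfrac12)^n,\qquad\theta=\eta^n,\qquad\rho=\eta\ell,\qquad y_k=\ell k,\qquad U_k=y_k+\ell U\quad(k\in\Z^n).$$
The \emph{layer} $(Q,\eta,\ell)$ consists of the closed balls $b_k$ of center $y_k$ and radius $\rho$, for those $k$ with $U_k\subset Q$. Let $\Bc^\sharp$ be $\Bc$ together with the layer. We write $\varsigma_k$ for the reflection in $\partial b_k$.

\begin{lemma}\label{lemma:adm}
Let $\Bc$ be admissible and let $\eta$ be small in terms of $n,\delta_0,R$. For all sufficiently small $\ell$, $\Bc^\sharp$ is admissible, and each new mirror has distance at least $\log(1/\eta)$ from every other mirror.
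\end{lemma}
\begin{proof}
The hyperbolic cosine of the distance between two new mirrors is at least $\eta^{-2}/2-1$. The distance from the new mirrors to the old ones tends to infinity as $\ell\to0$. For $y\in b_l$,
$$\sum_{(k,\gamma)\ne(l,1)}|(\varsigma_k\gamma)'(y)|^{\delta_0}\le C\eta^{2\delta_0}\sum_{k\in\Z^n\setminus\{0\}}|k|^{-2\delta_0}+C_{\Bc,Q}\,\ell^{-n}\rho^{2\delta_0},$$
where $\gamma$ ranges over $W$. The first term accounts for $\gamma=1$ and the second for $\gamma\ne1$. Since $2\delta_0>n$, the total is less than $1/2$ for small $\eta$ and $\ell$. Write the words of $W^\sharp$ as $\gamma_0\varsigma_{k_1}\gamma_1\cdots\varsigma_{k_m}\gamma_m$ with $\gamma_i\in W$. Their contribution to the series defining admissibility is then $O(2^{-m})$ for each $m$.
\end{proof}

We next define the profile that a layer imprints on a wave. Let $\omega$ be the area of the unit sphere of $\R^n$. Let
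$$\beta(s)=\int_{U\cap\{|u|>\eta\}}|u|^{-2s}\,du+\frac{\omega\eta^{n-2s}}{n-2s}.$$
This is the analytic continuation of $\int_U|u|^{-2s}du$, and it does not depend on $\eta$. For $u\in U$ set
$$f_\lambda(u)=\left(1+\ve(\eta/|u|)^{2s}\right)\one_{|u|>\eta},\qquad e_\lambda=\frac{f_\lambda-\ve\eta^{2s}\beta(s)}{\|f_\lambda-\ve\eta^{2s}\beta(s)\|_{L^2(U)}},$$
and extend both functions $\Z^n$-periodically. Since $n-2s$ is purely imaginary,
$$\|f_\lambda\|^2_{L^2(U)}=1-\frac{\omega\theta}n+2\ve\re\left(\eta^{2s}\beta(s)\right)+\frac{\omega\theta}n+O(\theta^2).$$
Also $\int_Uf_\lambda=1+O(\theta)$. Therefore the denominator in $e_\lambda$ is $1+O(\theta^2)$. For small $\eta$ and $\lambda\in I$, direct integration now gives
\begin{equation}\label{eq:e}
\|e_\lambda\|_{L^2(U)}=1,\qquad|e_\lambda-f_\lambda|\le C\theta,\qquad\|e_\lambda-1\|^2_{L^2(U)}+\|\partial_\lambda e_\lambda\|^2_{L^2(U)}\le C\theta.
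\end{equation}

We shall often use the elementary averaging formula
\begin{equation}\label{eq:avg}
\lim_{\ell\to0}\int\Phi(y,y/\ell)\,dy=\iint_{\R^n\times U}\Phi(y,u)\,dy\,du.
\end{equation}
It holds when $\Phi$ is measurable, periodic in $u$, continuous in $u$ off a fixed closed null set, and dominated by an integrable function of $y$.

\begin{prop}[Effect of one layer]\label{prop:layer}
Let $\Bc$ be admissible, let $J\subset I$ be a compact set with no exceptional points for $\Bc$, and let $\eta$ be small in terms of $n,I,\delta_0,R$. For almost every $\lambda\in J$,
\begin{equation}\label{eq:layer}
F^\sharp=F+\one_QF\cdot\left(e_\lambda(y/\ell)-1\right)+\ve\theta\rho^{2i\lambda}K(\one_QF)+Z_1+Z_2\quad\text{in }L^2(\R^n),
\end{equation}
where, as $\ell\to0$ and uniformly in $\lambda$,
$$\|Z_1\|\le C\theta\|F\|+o(1),\qquad Z_1\to0\text{ weakly},\qquad\|Z_2\|\le C\theta^{3/2}\|F\|+o(1).$$
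\end{prop}
\begin{proof}
The terms $O(\ell)$ and $o(1)$ below may depend on $\Bc,Q,J,\eta,g$. The constants $C$ may not.

\emph{Step 1: the multiple scattering equations.} Given functions $\phi_k\in C^1(b_k)$, define for $y$ outside $b_k$
$$v_k(y)=\ve\left(\rho/|y-y_k|\right)^{2s}\phi_k(\varsigma_ky),$$
and set
$$V\phi=\sum_k\one_{\R^n\setminus U_k}v_k,\qquad Y\phi=\Pi_s\Big(\sum_kv_k\Big).$$
Now take $\phi_k$ to be the restriction of $(1-\Lc^\sharp_s)^{-1}g_s$ to $b_k$. For $\re s>\delta_0$, this is the series for $F^\sharp$ restricted to the words not ending in $\varsigma_k$. Sorting words by their last new letter gives
\begin{align}
\phi_l&=F+V\phi+Y\phi&&\text{on }b_l,\label{eq:phi}\\
F^\sharp&=F+V\phi+Y\phi+\sum_l\one_{U_l}v_l&&\text{on }\Omega^\sharp.\label{eq:Fsharp}
\end{align}
These are exact equations of Foldy type \cite{Fo}. By Lemmas \ref{lemma:transfer} and \ref{lemma:adm}, they persist for all but finitely many $\lambda\in J$.

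\emph{Step 2: bounds for $V$ and $Y$.} For an arbitrary family $\phi$, put
$$\alpha_k=\sup_{b_k}|\phi_k|+\ell\sup_{b_k}|\nabla\phi_k|,\qquad[\phi]^2=\ell^n\sum_k\alpha_k^2,\qquad a=\sum_k\phi_k(y_k)\one_{U_k}.$$
Thus $\|a\|\le[\phi]$. For a function $v$ that is $C^1$ on each cell $U_k\subset Q$, define $[v]$ in the same way with suprema over the cells. Then
\begin{equation}\label{eq:sob}
[v]^2\le C\|v\|_{L^2(Q)}^2+C\ell^{n+2}\sum_k\sup_{U_k}|\nabla v|^2.
\end{equation}
Write $t=|y-y_k|$. We have $|\varsigma_ky-y_k|=\rho^2/t$ and $\rho^{2s}=\theta\ell^n\rho^{2i\lambda}$. Hence
\begin{equation}\label{eq:vk}
\left|v_k-\ve\rho^{2s}\phi_k(y_k)t^{-2s}\right|\le\alpha_k(\rho/t)^{n+1},\qquad|\nabla v_k|\le C\alpha_k\rho^nt^{-n-1}.
\end{equation}
Let $U_k^*$ be the cube concentric with $U_k$ and three times as large. Outside $U_k^*$ we have $K_0\one_{U_k}=\ell^nt^{-2s}+O((\ell/t)^{n+1})$. On $U_k^*\setminus U_k$ we have $|v_k|\le C\theta\alpha_k$. Consequently
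$$\left|V\phi-\ve\theta\rho^{2i\lambda}K_0a\right|\le C\theta\sum_k\alpha_k\left(1+\frac{|y-y_k|}\ell\right)^{-n-1}+\theta\sum_k\alpha_k\one_{U_k^*}\left|K_0\one_{U_k}\right|.$$
Both sums have $L^2$ norm at most $C[\phi]$. For the first, use Young's inequality on $\Z^n$. For the second, use the bounded overlap of the $U_k^*$ and the bound $\|K_0\one_{U_k}\|\le C\ell^{n/2}$. By \eqref{eq:vk} we also have
$$\ell\sup_{U_l}|\nabla V\phi|\le C\theta\sum_k\alpha_k(1+|k-l|)^{-n-1}.$$
With \eqref{eq:sob}, this gives
\begin{equation}\label{eq:V}
\|V\phi\|+[V\phi]\le C\theta[\phi].
\end{equation}

The old balls are at a fixed positive distance from $Q$. So in the space $X$,
$$\sum_kv_k=\ve\theta\rho^{2i\lambda}\int|\cdot-y'|^{-2s}a(y')\,dy'+O(\ell)[\phi].$$
Apply $\Pi_s$ and use \eqref{eq:Pi}. It shows that $\nabla Y\phi=O(1)[\phi]$ on $Q$ and that
\begin{equation}\label{eq:Y}
Y\phi=\ve\theta\rho^{2i\lambda}K_1a+O(\ell)[\phi]\quad\text{in }L^2(\Omega).
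\end{equation}
By \eqref{eq:K1} and \eqref{eq:sob},
\begin{equation}\label{eq:Y2}
\|Y\phi\|_{L^2(\Omega)}+[Y\phi]\le(C\theta+O(\ell))[\phi].
\end{equation}

\emph{Step 3: the first approximation.} Return to the family $\phi$ of Step 1, and let $\phi^0_k$ be the constant $F(y_k)$. Then $[F-\phi^0]=O(\ell)$ and $[\phi^0]\le C\|F\|+O(\ell)$. For small $\theta$, \eqref{eq:phi}, \eqref{eq:V} and \eqref{eq:Y2} give
$$[\phi-\phi^0]\le C\theta\|F\|+O(\ell).$$
We make three changes in \eqref{eq:Fsharp}.
\begin{itemize}
\item We extend $(V+Y)\phi$ across the balls $b_l$. They fill a proportion at most $C\theta$ of each cell, so this costs $C\theta^{1/2}[(V+Y)\phi]$ in $L^2$.
\item We replace $(V+Y)\phi$ by $(V+Y)\phi^0$. This costs $C\theta^2\|F\|+O(\ell)$.
\item We replace $v_l$ on $U_l\setminus b_l$ by $\ve(\rho/|y-y_l|)^{2s}F(y)$. Since $\int_{|y|>\rho}(\rho/|y|)^{2n}dy=\omega\theta\ell^n/n$, this costs $C\theta^{1/2}[\phi-\phi^0]+O(\ell)$.
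\end{itemize}
The cells cover $Q$ up to a set of measure $O(\ell)$. Using \eqref{eq:Y}, we obtain
$$F^\sharp=F+\one_QF\cdot(f_\lambda(y/\ell)-1)+\one_\Omega V\phi^0+\ve\theta\rho^{2i\lambda}K_1(\one_QF)$$
up to an error of norm at most $C\theta^{3/2}\|F\|+o(1)$. The normalizing factor in $e_\lambda$ is $1+O(\theta^2)$. So \eqref{eq:layer} holds with the stated bound on $Z_2$ and with
$$Z_1=\one_\Omega\left(V\phi^0-\ve\theta\rho^{2i\lambda}K_0(\one_QF)+\ve\eta^{2s}\beta(s)\one_QF\right).$$
The bound on $\|Z_1\|$ follows from \eqref{eq:V}.

\emph{Step 4: the weak limit.} For $\psi\in C_0^\infty(\Omega)$,
$$\int_{\R^n\setminus U_k}|y-y_k|^{-2s}\psi(y)\,dy=K_0\psi(y_k)-\ell^{n-2s}\beta(s)\psi(y_k)+O(\ell).$$
Multiply by $\ve\rho^{2s}F(y_k)$ and sum over $k$. The resulting Riemann sums give
$$\int\psi\,V\phi^0=\ve\theta\rho^{2i\lambda}\int_QF\,K_0\psi-\ve\eta^{2s}\beta(s)\int_QF\psi+o(1).$$
This says that $\int\psi Z_1=o(1)$.
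\end{proof}

\subsection{Separation of energies}
Proposition \ref{prop:layer} suggests that $N$ dilute layers, at widely separated scales, multiply $F$ by $N$ independent copies of $e_\lambda$. We study this product first.

Let $J\subset I$ be a finite union of nondegenerate closed intervals, with no exceptional points for $\Bc$, on which $T>0$. Put
\begin{equation}\label{eq:wm}
w=T^{-1/2},\qquad m=\int_J\sqrt T\,d\lambda=\int_J\int w|F|^2\,dy\,d\lambda.
\end{equation}

\begin{lemma}\label{lemma:prism}
There is $c_0>0$, depending only on $n$ and $I$, with the following property. For every $F$ and $J$ as above there is $\tau>1$ such that, for all large integers $N$ and $\theta=\tau/N$, some measurable $\chi:J\to\{|z|=1\}$ satisfies
\begin{equation}\label{eq:prism}
\iint_{\R^n\times U^N}\bigg|\int_J\chi\,wF^2\prod_{i=1}^Ne_\lambda(u_i)^2\,d\lambda\bigg|\,dy\,d\mathbf u\ge c_0m.
\end{equation}
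\end{lemma}
The square in \eqref{eq:prism} is $F^2$, not $|F|^2$. So the lemma says that a fixed part of the integral survives the oscillation in $\lambda$.

\begin{proof}
Since $\|e_\lambda\|=1$, we can multiply $e_\lambda$ by a unimodular function of $\lambda$ so that $\langle\partial_\lambda e_\lambda,e_\lambda\rangle=0$. This does not increase $\|\partial_\lambda e_\lambda\|$, and the factor can be absorbed in $\chi$. Put
$$\Psi_\lambda(\mathbf u)=\prod_{i=1}^Ne_\lambda(u_i),\qquad H=wF^2\Psi_\lambda^2.$$
The $N$ terms of $\partial_\lambda\Psi_\lambda$ are orthogonal. By \eqref{eq:e}, $\|\Psi_\lambda\|=1$ and $\|\partial_\lambda\Psi_\lambda\|^2\le CN\theta=C\tau$. If $\tau$ is large enough to dominate the derivative of $wF^2$, then
\begin{equation}\label{eq:dH}
\int_J\iint|\partial_\lambda H|\,dy\,d\mathbf u\,d\lambda\le C_1\sqrt\tau\,m,\qquad C_1=C_1(n,I).
\end{equation}

We next show that $\mathbf u$ determines $\lambda$ to within $O(\tau^{-1/2})$. Let $\log b=\pi/(2\max I)$. Let $\nu(\mathbf u)$ be the number of indices $i$ with $\eta<|u_i|<b\eta$. We take $N$ so large that $b\eta<1/2$ and $\tau\theta\le1$. Under the probability measure $|\Psi_\lambda|^2d\mathbf u$, the variable $\nu$ is binomial. By \eqref{eq:e}, its success probability is $\theta q(\lambda)+O(\theta^2)$, where
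$$q(\lambda)=\int_{1<|v|<b}\left|1+\ve|v|^{-2s}\right|^2dv,\qquad q'(\lambda)=-4\ve\omega\int_0^{\log b}t\sin(2\lambda t)\,dt.$$
By the choice of $b$, we have $|q'|\ge c$ on $I$. By Chebyshev's inequality, $|\nu-\tau q(\lambda)|\le C_2\sqrt\tau$ with probability at least $1/2$. Hence the set
$$I(\mathbf u)=\{\lambda\in I:|\nu(\mathbf u)-\tau q(\lambda)|\le C_2\sqrt\tau\}$$
is an interval of length at most $C\tau^{-1/2}$, and
\begin{equation}\label{eq:conc}
\iint\int_{J\cap I(\mathbf u)}|H|\,d\lambda\,dy\,d\mathbf u\ge\frac m2.
\end{equation}

Let $h=(4C_1\sqrt\tau)^{-1}$. For large $\tau$ we can divide $J$ into intervals $J^k$ with lengths between $h/2$ and $h$. Each $I(\mathbf u)$ meets at most $C_3=C_3(n,I)$ of them. Put $A_k(y,\mathbf u)=\int_{J^k}H\,d\lambda$. Then
$$\int_{J^k}|H|\,d\lambda\le|A_k|+h\int_{J^k}|\partial_\lambda H|\,d\lambda.$$
Together with \eqref{eq:dH} and \eqref{eq:conc}, this gives
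$$\frac m2\le C_3\iint\max_k|A_k|\,dy\,d\mathbf u+\frac m4.$$
For independent random signs, $\mathbb E|\sum_k\pm A_k|\ge\max_k|A_k|$ by convexity. So some choice of a sign on each $J^k$ gives \eqref{eq:prism} with $c_0=1/(4C_3)$.
\end{proof}

We now realize the product by actual mirrors.

\begin{lemma}\label{lemma:focus}
Let $\Bc,J,w,m$ be as above, and let $r,\eta_*>0$. By adding finitely many layers with $\eta\le\eta_*$ and $\rho\le r$, we can obtain an admissible configuration $\Bc_N$ with the following property. There are a compact set $J_N\subset J$ with no exceptional points for $\Bc_N$ and a finite union of closed cubes $Q\subset\Omega_N$ such that
\begin{equation}\label{eq:focus}
\int_{J_N}w\,\bigg|\int_QF_N^2\,dy\bigg|\,d\lambda\ge\frac{c_0m}{20},\qquad\int_{J_N}wT_N\,d\lambda\le4m.
\end{equation}
\end{lemma}
\begin{proof}
Take $\tau$ from Lemma \ref{lemma:prism}. Take $N$ very large, set $\eta^n=\theta=\tau/N$, and let $\chi$ be given by the same lemma. Start from $\Bc_0=\Bc$, $J_0=J$ and $G_0=F_0=F$. We obtain $\Bc_i$ from $\Bc_{i-1}$ by adding a layer $(Q_i,\eta,\ell_i)$. We obtain $J_i$ from $J_{i-1}$ by deleting small open intervals around the exceptional points of $\Bc_i$. Put
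$$G_i=G_{i-1}\,e_\lambda(y/\ell_i),\qquad D_i=F_i-G_i,$$
and let $\|\cdot\|_i$ be the norm of $L^2(J_i\times\R^n,w\,d\lambda\,dy)$. At each step we choose $Q_i$ first and then take $\ell_i$ sufficiently small.

By \eqref{eq:avg}, we can keep $\|G_i\|_0^2\le2m$. Applying \eqref{eq:avg} to one variable $u_i$ at each step, we can also deduce from \eqref{eq:prism} that
\begin{equation}\label{eq:GN}
\int\bigg|\int_J\chi\,wG_N^2\,d\lambda\bigg|\,dy\ge\frac{c_0m}2.
\end{equation}

We claim that we can arrange in addition that
\begin{equation}\label{eq:rec}
\|D_i\|_i^2\le\|D_{i-1}\|_{i-1}^2+C\theta^{3/2}S^2,\qquad\text{where }S^2=\|D_{i-1}\|_{i-1}^2+m.
\end{equation}
Note that $\|F_{i-1}\|_{i-1}\le CS$. Choose $Q_i\subset\Omega_{i-1}$ so large that the part of $F_{i-1}$ outside $Q_i$ has norm at most $\theta^{3/2}S$. Abbreviate $e=e_\lambda(y/\ell_i)$. By Proposition \ref{prop:layer},
$$D_i=D_{i-1}e+Z+Z',\qquad Z=\ve\theta\rho^{2i\lambda}K(\one_{Q_i}F_{i-1})+Z_1,$$
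where $\|Z\|_{i-1}\le C\theta S$ and $\|Z'\|_{i-1}\le C\theta^{3/2}S$ for small $\ell_i$. Let $\ell_i\to0$.
\begin{itemize}
\item $Z\to0$ weakly in the weighted space, by the Riemann-Lebesgue lemma in $\lambda$ and the weak convergence of $Z_1$.
\item $\|D_{i-1}e\|_{i-1}\to\|D_{i-1}\|_{i-1}$ and $\limsup\|D_{i-1}(e-1)\|_{i-1}\le C\theta^{1/2}S$, by \eqref{eq:e} and \eqref{eq:avg}.
\end{itemize}
Hence $\limsup|\langle D_{i-1}e,Z\rangle|\le C\theta^{3/2}S^2$. Expanding the square gives \eqref{eq:rec}.

Iterating \eqref{eq:rec}, we find
$$\|D_N\|_N^2\le m\left(e^{CN\theta^{3/2}}-1\right)=m\left(e^{C\tau\theta^{1/2}}-1\right).$$
This is an arbitrarily small multiple of $m$ when $N$ is large, and the second bound in \eqref{eq:focus} follows. Since $|G_N|\le C^N|F|$, we can take the deleted intervals so short that $J\setminus J_N$ contributes as little as we wish to \eqref{eq:GN}. Therefore
$$\varphi(y)=\int_{J_N}\chi\,wF_N^2\,d\lambda\qquad\text{satisfies}\qquad\int_{\Omega_N}|\varphi|\,dy\ge\frac{c_0m}4.$$
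One of the four functions $(\pm\re\varphi)_+$, $(\pm\operatorname{Im}\varphi)_+$ has integral at least $c_0m/16$. Approximate the set where it is positive by a finite union of closed cubes $Q\subset\Omega_N$. Then $|\int_Q\varphi|\ge c_0m/20$, which implies the first bound in \eqref{eq:focus}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:key}
We may assume $\int_I\sqrt T>0$. Put $\theta_*=\eta_*^n$, and let $\zeta>0$ be small. Choose $J$ as in \eqref{eq:wm} with $\int_{I\setminus J}T<\zeta$. By Lemma \ref{lemma:weak} and Proposition \ref{prop:scat}(i), we can decrease $r$ so that every extension of $\Bc$ by finitely many balls of radius at most $r$ satisfies
\begin{equation}\label{eq:cons}
\int_JwT^\sharp\,d\lambda\le(1+\zeta)m,\qquad\int_{I\setminus J}T^\sharp\,d\lambda\le2\zeta.
\end{equation}

Apply Lemma \ref{lemma:focus}. Then add one more layer $(Q,\eta_*,\ell)$, with the set $Q$ of that lemma, and call the result $\Bc^\sharp$. For small $\ell$, Lemma \ref{lemma:adm} gives admissibility and the required distances. By Proposition \ref{prop:scat}(ii),
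$$\langle K(\one_QF_N),F_N\rangle=\int_QF_N\,K\overline{F_N}\,dy=\mathbf c(s)\int_QF_N^2\,dy=:\Xi(\lambda).$$
Take the squared norm of \eqref{eq:layer}, and use \eqref{eq:e} and \eqref{eq:avg}. On $J_N$ we get
$$T^\sharp=T_N+2\ve\theta_*\re\left(\rho^{2i\lambda}\Xi\right)+O(\theta_*^{3/2})T_N+o(1).$$
Here the implied constant depends only on $n$ and $I$, and $o(1)$ tends to zero in $L^1(J_N)$ as $\ell\to0$.

Integrate $w(T^\sharp-T)$ over $J_N$ against $\rho^{-2i\lambda}e^{-i\arg\Xi}$. By the Riemann-Lebesgue lemma, the terms $T_N-T$ and $\rho^{-2i\lambda}\overline\Xi$ do not contribute in the limit. By \eqref{eq:focus}, for small $\ell$,
$$\int_Jw|T^\sharp-T|\,d\lambda\ge c\theta_*m-C\theta_*^{3/2}m\ge\frac c2\theta_*m.$$
The last inequality holds when $\eta_*\le\eta_1$, and $\eta_1$ does not depend on $\Bc$. By Cauchy-Schwarz and \eqref{eq:cons},
$$\int_Jw\big(\sqrt{T^\sharp}-\sqrt T\big)^2d\lambda\ge c\theta_*^2m.$$
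Now use the identity $2\sqrt{T^\sharp}=wT^\sharp+\sqrt T-w(\sqrt{T^\sharp}-\sqrt T)^2$ on $J$, and Cauchy-Schwarz on $I\setminus J$. With \eqref{eq:cons}, they give
$$\int_I\sqrt{T^\sharp}\,d\lambda\le\left(1+\frac\zeta2-\frac c2\theta_*^2\right)m+\sqrt{2\zeta|I|}.$$
Since $m\le\int_I\sqrt T$, the proposition follows by taking $\zeta$ small enough.\qed

\subsection{Passing to the limit}\label{sec:limit}
Choose a countable family of real functions in $C_0^\infty(\Hb)$ such that, for each open set $O$, those supported in $O$ span a dense subspace of $L^2(O)$. List the pairs $(g,\ve)$ so that each occurs infinitely often. Start from any admissible configuration.

At step $j$, consider the $j$-th pair. If $g$ is not supported in the interior of the current region $\Dc$, do nothing. Otherwise apply Proposition \ref{prop:key} repeatedly, with $I=[1/(2j),j]$ and a fixed $\eta_*\le\min(\eta_1,1/j)$. After finitely many applications, $\int_I\sqrt T\le\zeta^{3/2}$, where $\zeta>0$ is as small as we like. The set $\{\lambda\in I:T>\zeta\}$ then has measure at most $\zeta$, and the rest of $I$ has spectral measure $O_I(\zeta)$.

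Let $\mu_j$ be the spectral measure of $g$ at the end of the step, in the energy variable. By Proposition \ref{prop:scat}(i), we can choose $\zeta$ so that there is an open set $O_j\subset\R$ with
\begin{equation}\label{eq:Oj}
|O_j|<1/j,\qquad\mu_j([0,j]\setminus O_j)<1/j.
\end{equation}
We can also cover $[n^2/4+1/j,j]$ by finitely many closed intervals, each of $\mu_j$-measure less than $1/j$. These are finitely many strict upper bounds for the measures of closed sets. By Lemma \ref{lemma:weak}, there is $0<r_j\le1/j$ such that they survive the addition of any family of balls of radius at most $r_j$. We require all later balls to have radius at most $r_j$.

Let $\M_j$ be the convex cocompact manifold obtained after step $j$. The union of all the configurations has locally finite mirrors. Let $\Dc_\infty$ be the region outside them, and let $\M=\Gamma\bs\Hb$ be its double. We now verify Theorem \ref{thm:sing}.

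\emph{Proof of (i).} Every compact subset of $\M$ has a neighborhood that embeds isometrically in $\M_j$ for large $j$. By admissibility and \eqref{eq:bottom}, $\Delta_{\M_j}\ge\delta_0(n-\delta_0)$. Testing on $C_0^\infty(\M)$ gives the same bound for $\Delta_\M$. So $\delta_\Gamma\le\delta_0$, again by \eqref{eq:bottom}.

\emph{Proof of (ii).} Let $z\in\Dc_\infty$, and let $\gamma=\sigma_a\sigma_b\cdots$ be a nontrivial reduced word in $\Gamma$. Put $L=d_\Hb(z,\gamma z)$. The segment $[z,\gamma z]$ meets the mirror $H_a$ and then $\sigma_aH_b$. Reflecting its later part in $H_a$, we see that $d_\Hb(H_a,H_b)\le L$ and that $z$ lies within distance $L$ of both mirrors. Hence $L\ge2R$.

The mirrors added at step $j$ have distance at least $\log j$ from all others. So for each $L$, only finitely many pairs of mirrors are within distance $L$ of each other. For each such pair, the points within distance $L$ of both form a compact set. Thus the injectivity radius tends to infinity.

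\emph{Proof of (iii).} By (ii), $\M$ contains arbitrarily large embedded balls. Transplanting Weyl sequences from $\Hb$ gives $[n^2/4,\infty)\subset\sigma(\Delta_\M)$. Let $g$ be a member of our countable family supported in the interior of $\Dc_\infty$, and let $\mu_\infty$ be its spectral measure for $\Delta_\ve$ on $\Dc_\infty$. For infinitely many $j$, \eqref{eq:Oj} holds with $\mu_\infty$ in place of $\mu_j$. Hence $\mu_\infty$ is singular. For the same $j$, its atoms in $[n^2/4+1/j,j]$ have mass less than $1/j$. Hence it has no atoms above $n^2/4$. Such functions $g$ span a dense subspace of $L^2(\Dc_\infty)$, and $\Delta_\M=\Delta_+\oplus\Delta_-$. This completes the proof.\qed

\section{Proof of Theorem \ref{thm:crit}}

\subsection{The case $\delta_0>n/2$}
Take $\M$ from Theorem \ref{thm:sing} with $R=r_0$. A bound for $dE_{P_\M}$ on $I$ would make the spectrum over $I$ absolutely continuous, whereas it is nonempty and singular.

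The convex cocompact manifolds $\M_j$ of Section \ref{sec:limit} also belong to $\mathcal M(\delta_0,r_0)$. If they satisfied a uniform bound on $I$, the spectral measures of each fixed $g$ would have uniformly bounded densities over $I$. These measures converge weakly to the spectral measure on $\M$, by finite propagation speed as in Lemma \ref{lemma:weak}. The limit would be absolutely continuous over $I$, which is the same contradiction.

\subsection{The case $\delta_0<n/2$}
Fix $\max(\delta_0,0)<\delta_1<n/2$. Constants now depend only on $n,\delta_0,\delta_1,r_0,p$. We need an orbit count that is uniform in the base points and in the group. It comes from Sullivan's shadow argument \cite{Su1}, applied at nearly extremal points.

\begin{lemma}\label{lemma:count}
For $\M\in\mathcal M(\delta_0,r_0)$, all $z,z'\in\Hb$ and all $t$,
$$N(z,z',t):=\#\{\gamma\in\Gamma:d_\Hb(z,\gamma z')\le t\}\le Ce^{\delta_1t}.$$
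\end{lemma}
\begin{proof}
We may assume that $\Gamma$ is infinite. Fix $t_*>0$, and let $\Lambda$ be the supremum of $N(z,z',t)e^{-\delta_1t}$ over all $z,z'$ and $t\le t_*$. It is finite by volume packing. Choose $z,z',t$ with $N:=N(z,z',t)\ge\Lambda e^{\delta_1t}/2$. Let $L$ be a large constant and $\alpha=e^{-L}$. If $t\le2L$, then $\Lambda\le C$ by packing. So assume $t>2L$.

Among the $N$ elements counted, at most $2e^{-\delta_1L}N$ satisfy $d_\Hb(z,\gamma z')\le t-L$. Consider those of the others for which $\gamma^{-1}z$, seen from $z'$, lies within angle $\alpha$ of a given ray. These points $\gamma^{-1}z$ are within distance $t-L+1$ of the point of the ray at distance $L$ from $z'$. So there are at most $2e^{-\delta_1(L-1)}N$ of them. Fix $L$ so that both numbers are at most $N/4$.

Let $(\nu_z)$ be a Patterson-Sullivan density \cite{P, Su1}. These are nonzero finite measures on $\partial\Hb$ with $\gamma_*\nu_z=\nu_{\gamma z}$ and $\nu_z\ge e^{-\delta_\Gamma d_\Hb(z,z')}\nu_{z'}$. Let $C_\gamma\subset\partial\Hb$ be the cap of angle $\alpha/2$, seen from $z'$, around the direction of $\gamma^{-1}z$. Caps carrying more than half of $\nu_{z'}$ intersect pairwise, so their centers lie within angle $\alpha$ of one ray. Thus at least $N/2$ elements satisfy
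$$t-L<d_\Hb(z,\gamma z')\le t\quad\text{and}\quad\nu_{z'}(C_\gamma)\le\|\nu_{z'}\|/2.$$
For these elements, the set $S_\gamma=\gamma(\partial\Hb\setminus C_\gamma)$ has $\nu_z(S_\gamma)\ge e^{-\delta_\Gamma t}\|\nu_{z'}\|/2$.

A ray from $z$ to a point of $S_\gamma$ passes within distance $C$ of $\gamma z'$. By packing, the sets $S_\gamma$ therefore have bounded overlap, and
$$Ne^{-\delta_\Gamma t}\|\nu_{z'}\|\le C\|\nu_z\|.$$
The same holds with $z$ and $z'$ exchanged. Multiplying the two bounds gives $N\le Ce^{\delta_\Gamma t}$. Hence $\Lambda\le2C$, independently of $t_*$.
\end{proof}

We finish with the usual decomposition in time, as in \cite{AGL}. Assume $r_0\le1$. Take an even smooth partition of unity $\sum_{k\ge0}\beta_k=1$ on $\R$ with uniformly bounded derivatives. Choose it so that $\beta_0$ is supported in $|t|<r_0/2$, and $\beta_k$ is supported in $\max(k-1,r_0/4)\le|t|\le k+1$ for $k\ge1$. By \eqref{eq:bottom}, $\Delta_\M\ge n^2/4$. As distributions in $\lambda>0$,
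$$dE_{P_\M}(\lambda)=\sum_{k\ge0}A_k,\qquad A_k=\frac1\pi\int\beta_k(t)\cos(t\lambda)\cos(tP_\M)\,dt.$$

On $\Hb$, the operator $A_0$ obeys the bound in (a), by integrating the restriction theorem of Chen-Hassell \cite[Theorems 1.5 and 1.6]{CH} against its multiplier. Its kernel is supported within distance $r_0/2$ of the diagonal. A cover of $\M$ by balls of radius $r_0/2$ with bounded overlap transfers the bound to $\M$.

For $k\ge1$, the kernel of $A_k$ on $\Hb$ at distance $r$ is a constant multiple of
$$\mathcal T^{\frac n2}\big(\beta_k(r)\cos\lambda r\big)\qquad\text{or}\qquad\int_r^\infty\frac{\mathcal T^{\frac{n+1}2}\big(\beta_k(t)\cos\lambda t\big)\sinh t}{\sqrt{\cosh t-\cosh r}}\,dt,$$
according as $n$ is even or odd, where $\mathcal Tf=f'/\sinh$ \cite[Chapter 8]{Ta}. It vanishes for $r>k+1$ and is $O(\lambda^{n/2}e^{-nk/2})$. In the odd case, this follows by splitting the integral at $t=r+1/\lambda$ and integrating by parts once in the second part. Summing over $\Gamma$ with Lemma \ref{lemma:count}, we get
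$$\|A_k\|_{L^1(\M)\to L^\infty(\M)}\le C\lambda^{\frac n2}e^{-\left(\frac n2-\delta_1\right)k}.$$
Also $\|A_k\|_{L^2\to L^2}\le C$. By interpolation, for $1\le p<2$,
$$\sum_{k\ge1}\|A_k\|_{L^p(\M)\to L^{p'}(\M)}\le C\lambda^{n\left(\frac1p-\frac12\right)}.$$
The series converges locally uniformly in $\lambda\ge1$, so the spectral measure has a density. Finally, $n(\frac1p-\frac12)\le(n+1)(\frac1p-\frac1{p'})-1$ exactly when $p\le p_c$. This proves (a).\qed

\begin{thebibliography}{HSTZ}

\bibitem[AGL]{AGL} J.-P. Anker, P. Germain, and T. L\'eger,
\textit{Spectral projectors on hyperbolic surfaces}. arXiv:2306.12827.

\bibitem[BJ]{BJ} C. Bishop and P. Jones,
\textit{Hausdorff dimension and Kleinian groups}. Acta Math. 179 (1997), 1--39.

\bibitem[B]{B} D. Borthwick,
\textit{Spectral theory of infinite-area hyperbolic surfaces}. Second edition. Birkh\"auser, 2016.

\bibitem[Br]{Br} J. Breuer,
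\textit{Singular continuous spectrum for the Laplacian on certain sparse trees}. Comm. Math. Phys. 269 (2007), 851--857.

\bibitem[BF]{BF} J. Breuer and R. Frank,
\textit{Singular spectrum for radial trees}. Rev. Math. Phys. 21 (2009), 929--945.

\bibitem[BO]{BO} U. Bunke and M. Olbrich,
\textit{The spectrum of Kleinian manifolds}. J. Funct. Anal. 172 (2000), 76--164.

\bibitem[CH]{CH} X. Chen and A. Hassell,
\textit{Resolvent and spectral measure on non-trapping asymptotically hyperbolic manifolds II}. Ann. Inst. Fourier 68 (2018), 1011--1075.

\bibitem[Fi]{Fi} M. Fink,
\textit{Time reversed acoustics}. Physics Today 50 (1997), no. 3, 34--40.

\bibitem[Fo]{Fo} L. Foldy,
\textit{The multiple scattering of waves. I}. Phys. Rev. 67 (1945), 107--119.

\bibitem[GHS]{GHS} C. Guillarmou, A. Hassell, and A. Sikora,
\textit{Restriction and spectral multiplier theorems on asymptotically conic manifolds}. Anal. PDE 6 (2013), 893--950.

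\bibitem[GLZ]{GLZ} L. Guillop\'e, K. Lin, and M. Zworski,
\textit{The Selberg zeta function for convex co-compact Schottky groups}. Comm. Math. Phys. 245 (2004), 149--176.

\bibitem[H]{H} X. Han,
\textit{Tomas-Stein restriction estimates on convex cocompact hyperbolic manifolds. I}. arXiv:1810.05348.

\bibitem[HSTZ]{HSTZ} X. Huang, C. Sogge, Z. Tao, and Z. Zhang,
\textit{Lossless Strichartz and spectral projection estimates on unbounded manifolds}. arXiv:2504.07238.

\bibitem[JL]{JL} S. Jitomirskaya and W. Liu,
\textit{Noncompact complete Riemannian manifolds with singular continuous spectrum embedded into the essential spectrum of the Laplacian, I}. arXiv:1908.03808.

\bibitem[K]{K} S. Kakutani,
\textit{On equivalence of infinite product measures}. Ann. of Math. 49 (1948), 214--224.

\bibitem[LP]{LP} P. Lax and R. Phillips,
\textit{Translation representation for automorphic solutions of the wave equation in non-Euclidean spaces. I}. Comm. Pure Appl. Math. 37 (1984), 303--328.

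\bibitem[P]{P} S. Patterson,
\textit{The limit set of a Fuchsian group}. Acta Math. 136 (1976), 241--273.

\bibitem[PP]{PP} S. Patterson and P. Perry,
\textit{The divisor of Selberg's zeta function for Kleinian groups}. Duke Math. J. 106 (2001), 321--390.

\bibitem[Pea]{Pea} D. Pearson,
\textit{Singular continuous measures in scattering theory}. Comm. Math. Phys. 60 (1978), 13--36.

\bibitem[Per]{Per} P. Perry,
\textit{The Laplace operator on a hyperbolic manifold. II. Eisenstein series and the scattering matrix}. J. Reine Angew. Math. 398 (1989), 67--91.

\bibitem[PS]{PS} R. Phillips and P. Sarnak,
\textit{The Laplacian for domains in hyperbolic space and limit sets of Kleinian groups}. Acta Math. 155 (1985), 173--241.

\bibitem[Si1]{Si1} B. Simon,
\textit{Operators with singular continuous spectrum: I. General operators}. Ann. of Math. 141 (1995), 131--145.

\bibitem[Si2]{Si2} B. Simon,
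\textit{Operators with singular continuous spectrum, VI. Graph Laplacians and Laplace-Beltrami operators}. Proc. Amer. Math. Soc. 124 (1996), 1177--1182.

\bibitem[St]{St} E. M. Stein,
\textit{Oscillatory integrals in Fourier analysis}. Ann. of Math. Stud. 112, 307--355. Princeton Univ. Press, 1986.

\bibitem[Su1]{Su1} D. Sullivan,
\textit{The density at infinity of a discrete group of hyperbolic motions}. Publ. Math. IH\'ES 50 (1979), 171--202.

\bibitem[Su2]{Su2} D. Sullivan,
\textit{Related aspects of positivity in Riemannian geometry}. J. Differential Geom. 25 (1987), 327--351.

\bibitem[Ta]{Ta} M. Taylor,
\textit{Partial differential equations II}. Second edition. Springer, 2011.

\bibitem[T]{T} P. Tomas,
\textit{A restriction theorem for the Fourier transform}. Bull. Amer. Math. Soc. 81 (1975), 477--478.

\end{thebibliography}
\end{document}
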